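\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate,mathrsfs,amssymb,url}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Multiplication-invariant operators and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47A15, 42C15; Secondary: 43A65, 46C05}
\keywords{multiplication-invariant operator, range function, range operator, decomposable operator, LCA group frame}

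\begin{abstract}
We give a short proof of the theorem of Bownik and Iverson that multiplication-invariant (MI) operators between subspaces of vector-valued $L^2$ spaces correspond to bounded measurable range operators. The range operator is given by an explicit formula, and its boundedness is an instance of Bessel's inequality. No result from reduction theory is assumed, and the usual localization, extension and density arguments are not needed. We deduce the isomorphism between the categories of MI spaces and of range functions, and the classification of LCA group frames by Gramians.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof that an operator which commutes with sufficiently many scalar multiplications acts fiber by fiber. The setting is that of multiplication-invariant (MI) subspaces of $L^2(X;\H)$. Their description by range functions goes back to Helson \cite{He} and Srinivasan \cite{Sr}, and was extended to determining sets of multipliers by Bownik and Ross \cite{BR}. On the operator side, Bownik \cite{B} described shift-preserving operators by range operators; see \cite{MR} for locally compact abelian (LCA) groups. The general statement is the main theorem of Bownik and Iverson \cite[Theorem~3.7]{BI}, which they reformulate as an isomorphism of categories and use to classify abelian group frames.

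The proof in \cite{BI} extends the operator by zero, passes from a determining set to $L^\infty(X)$ by weak-$*$ density, and then quotes von Neumann's theorem that the commutant of the diagonal algebra consists of decomposable operators. That theorem carries the difficulty. The direct proofs known to us share one plan; see \cite[Part~II, Chapter~2]{Di}, \cite[Theorem~XIII.84]{RS}, \cite{Lu}, and, for a recent Banach space version, \cite[Section~1]{DIKO}. One defines the fiber operator on a countable supply of vectors, bounds it there by localizing to measurable sets, extends it by continuity, and identifies the result with the given operator by a density argument.

We replace this plan with one identity. An operator $T$ commutes with a determining set exactly when $T^*$ is also its adjoint for the \emph{pointwise} inner product. This makes the choice of determining set irrelevant, and it gives a formula for the fibers of $T$ in terms of the images of basis vectors under $T^*$. When $\|T\|\le 1$, the same identity shows that these images, paired with the images under $(I-TT^*)^{1/2}$, are orthonormal at almost every point. Bessel's inequality then bounds the fibers on all vectors at once.

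The ingredients are classical. The pointwise inner product is the bracket product of shift-invariant space theory, and the adjoint identity for brackets appears in work of Casazza and Lammers \cite{CL}. Completing a contraction with its defect operator is the device of Halmos \cite{Ha1}; a similar use of positivity bounds adjointable maps on Hilbert modules \cite[Chapter~1]{La}. Pointwise orthonormality is how the isometry-valued function is found in the Beurling--Lax--Halmos theorem \cite{Ha2,He}. Our contribution is to combine them into a proof of the decomposition theorem, which we have not seen done.

Section~\ref{sec:main} contains the proof, and derives from it both Helson's theorem and the isomorphism of categories. Section~\ref{sec:class} is an application, not needed for the main theorem, in which we recover the classification results of \cite{BI}.

\section{MI operators and range operators}\label{sec:main}

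\begin{assume}
Throughout, $(X,\mu)$ is a complete $\sigma$-finite measure space, and $\H,\H'$ are separable Hilbert spaces with orthonormal bases $\{u_j\}$ and $\{e_i\}$. Using $\sigma$-finiteness, we fix a function $w\in L^2(X)$ that is positive everywhere. Unlike \cite{BI}, we do not require $L^2(X)$ to be separable.
\end{assume}

Multiplication by $\phi\in L^\infty(X)$ is denoted by $M_\phi$ on every space. The \emph{bracket} of $\varphi,\psi\in L^2(X;\H)$ is the function $[\varphi,\psi]\in L^1(X)$ given by
\[
[\varphi,\psi](x)=\langle\varphi(x),\psi(x)\rangle .
\]

\begin{defn}
An \emph{MI space} is a closed subspace of $L^2(X;\H)$ invariant under every $M_\phi$. An \emph{MI operator} is a bounded operator between MI spaces that commutes with every $M_\phi$. A set $\D\subset L^\infty(X)$ is \emph{determining} if the only $h\in L^1(X)$ with $\int_X \phi h\,d\mu=0$ for all $\phi\in\D$ is $h=0$.
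\end{defn}

Writing $\overline\phi$ for $\phi$, as in \cite{BI}, gives the same notion of determining set (conjugate $h$). The set $L^\infty(X)$ itself is determining.

\begin{defn}
A \emph{measurable range function} $J$ in $\H$ assigns to each $x\in X$ a closed subspace $J(x)\subset\H$, with orthogonal projection $P_J(x)$, so that $x\mapsto\langle P_J(x)u,v\rangle$ is measurable for all $u,v\in\H$. It defines the MI space
\[
V_J=\{\varphi\in L^2(X;\H):\varphi(x)\in J(x)\text{ a.e.}\}.
\]
If $J'$ is a measurable range function in $\H'$, a \emph{range operator} $R\colon J\to J'$ is a family of linear maps $R(x)\colon J(x)\to J'(x)$. It is \emph{bounded} if $\|R\|:=\esssup_x\|R(x)\|<\infty$, and \emph{measurable} if $x\mapsto\langle R(x)P_J(x)u,v\rangle$ is measurable for all $u\in\H$ and $v\in\H'$. Range functions, or range operators, that agree a.e.\ are identified.
\end{defn}

A bounded measurable $R$ takes measurable sections of $J$ to measurable sections of $J'$, as one sees by expanding $\varphi(x)=\sum_j\langle\varphi(x),u_j\rangle P_J(x)u_j$. Hence such range operators are closed under composition, and $\varphi\mapsto R(\cdot)\varphi(\cdot)$ is an MI operator $V_J\to V_{J'}$ of norm at most $\|R\|$. We denote it by $\int_X^\oplus R(x)\,d\mu(x)$.

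\begin{theorem}[{\cite[Theorem~3.7]{BI}}]\label{thm:main}
Let $J$ and $J'$ be measurable range functions in $\H$ and $\H'$, and let $\D$ be a determining set. For a bounded operator $T\colon V_J\to V_{J'}$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is an MI operator.
\item $TM_\phi=M_\phi T$ for all $\phi\in\D$.
\item $T=\int_X^\oplus R(x)\,d\mu(x)$ for some bounded measurable range operator $R\colon J\to J'$.
\end{enumerate}
In this case $R$ is unique and $\|R\|=\|T\|$. Thus MI operators $V_J\to V_{J'}$ correspond bijectively to bounded measurable range operators $J\to J'$.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{lem:adj}
A bounded operator $T\colon V\to V'$ between MI spaces commutes with $M_\phi$ for all $\phi$ in a given determining set if and only if
\begin{equation}\label{eq:adj}
[T\varphi,\psi]=[\varphi,T^*\psi]\qquad(\varphi\in V,\ \psi\in V').
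\end{equation}
In that case both $T$ and $T^*$ are MI operators.
\end{lemma}

\begin{proof}
The equivalence is read off from
\[
\langle M_\phi T\varphi-TM_\phi\varphi,\psi\rangle=\int_X\phi\,\bigl([T\varphi,\psi]-[\varphi,T^*\psi]\bigr)\,d\mu .
\]
Conjugating \eqref{eq:adj} gives the same condition for $T^*$. For the last assertion, apply the equivalence to $T$ and $T^*$ with the determining set $L^\infty(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lemma gives (i)$\iff$(ii), and (iii)$\implies$(i) is clear.

(i)$\implies$(iii). We may assume $\|T\|=1$. Regard $T$ as a map into $L^2(X;\H')$, so that $T^*$ is an MI operator from $L^2(X;\H')$ to $V_J$. The self-adjoint operator $\Delta=(I-TT^*)^{1/2}$ is a norm limit of polynomials in $TT^*$, so it is MI too. By \eqref{eq:adj} for $T$ and for $\Delta$,
\[
[T^*\psi,T^*\eta]+[\Delta\psi,\Delta\eta]=[(TT^*+\Delta^2)\psi,\eta]=[\psi,\eta]\qquad(\psi,\eta\in L^2(X;\H')).
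\]
Put $a_i=T^*(we_i)/w$ and $b_i=\Delta(we_i)/w$, and take $\psi=we_i$, $\eta=we_k$. We obtain the countably many equations
\begin{equation}\label{eq:on}
\langle a_i(x),a_k(x)\rangle+\langle b_i(x),b_k(x)\rangle=\delta_{ik}\qquad\text{a.e.}
\end{equation}
So outside a single null set, $a_i(x)\in J(x)$ for all $i$, and the pairs $(a_i(x),b_i(x))$ are orthonormal in $\H\oplus\H'$. Set every $a_i$ equal to $0$ on that null set. Bessel's inequality for the vector $(u,0)$ gives $\sum_i|\langle u,a_i(x)\rangle|^2\le\|u\|^2$ for all $u\in\H$. Hence
\begin{equation}\label{eq:R}
R(x)u=P_{J'}(x)\sum_i\langle u,a_i(x)\rangle e_i\qquad(u\in J(x))
\end{equation}
defines a range operator $J\to J'$ with $\|R\|\le 1$. It is measurable because
\[
\langle R(x)P_J(x)u,v\rangle=\sum_i\langle u,a_i(x)\rangle\langle P_{J'}(x)e_i,v\rangle .
\]
For any $\varphi\in V_J$, identity \eqref{eq:adj} with $\psi=we_i$ says that $\langle(T\varphi)(x),e_i\rangle=\langle\varphi(x),a_i(x)\rangle$ a.e. Therefore $R(x)\varphi(x)=P_{J'}(x)(T\varphi)(x)=(T\varphi)(x)$ a.e. This proves (iii), with $\|R\|\le\|T\|$ and hence $\|R\|=\|T\|$.

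Finally, any $R$ as in (iii) satisfies $R(x)P_J(x)u_j=\bigl(T(wP_J(\cdot)u_j)\bigr)(x)/w(x)$ a.e.\ for each $j$. These equations determine the bounded operator $R(x)$ for a.e.\ $x$.
\end{proof}

\begin{rem}
The obstacle in this theorem is that $\|R(x)u\|\le\|u\|$ must hold for uncountably many $u$ outside one null set. The operator $\Delta$ trades these inequalities for the countably many equations \eqref{eq:on}. The argument depends on the Hilbert space structure, and does not give the Banach space results of \cite{DIKO}.
\end{rem}

The description of MI spaces was not used above. It follows by applying the theorem to a projection.

\begin{cor}[\cite{He,Sr,BR}]\label{cor:helson}
Let $\D$ be a determining set, and let $V\subset L^2(X;\H)$ be a closed subspace with $M_\phi V\subset V$ for all $\phi\in\D$. Then $V=V_J$ for a unique measurable range function $J$.
\end{cor}

\begin{proof}
If $\varphi\in V$ and $\psi\perp V$, then $\int_X\phi\,[\varphi,\psi]\,d\mu=0$ for all $\phi\in\D$, so $[\varphi,\psi]=0$. The orthogonal projection $Q$ onto $V$ therefore satisfies $[Q\varphi,\psi]=[Q\varphi,Q\psi]=[\varphi,Q\psi]$ for all $\varphi,\psi\in L^2(X;\H)$, and is MI by Lemma~\ref{lem:adj}. Theorem~\ref{thm:main} gives $Q=\int_X^\oplus P(x)\,d\mu(x)$ with $\|P(x)\|\le1$ a.e., and $P(x)^2=P(x)$ a.e.\ by uniqueness. An idempotent contraction is an orthogonal projection. So $J(x)=\ran P(x)$ is a measurable range function, and $V=\{\varphi:Q\varphi=\varphi\}=V_J$.

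If also $V=V_K$, then $\int_X^\oplus P_K(x)\,d\mu(x)$ is an idempotent contraction with range $V$. It thus equals $Q$, and $P_K=P$ a.e.
\end{proof}

\begin{cor}[{\cite[Corollary~3.13]{BI}}]
The assignments $J\mapsto V_J$ and $R\mapsto\int_X^\oplus R(x)\,d\mu(x)$ form an isomorphism from the category of measurable range functions and bounded measurable range operators onto the category of MI spaces and MI operators.
\end{cor}

\begin{proof}
They preserve identities and composition. They are bijective on objects by Corollary~\ref{cor:helson}, and on morphisms by Theorem~\ref{thm:main}.
\end{proof}

\section{Application to the classification of Bessel systems}\label{sec:class}

\begin{assume}
In this section $I$ is a countable set, $\{\delta_i\}$ is the standard basis of $\ell^2(I)$, and $\{g_t\}_{t\in Y}\subset L^\infty(X)$ is a \emph{Parseval determining set} in the sense of Iverson \cite{I}. That is, $(Y,\nu)$ is a $\sigma$-finite measure space, and for each $h\in L^1(X)$ the function $t\mapsto\int_X h\overline{g_t}\,d\mu$ is measurable and satisfies
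\[
\int_Y\Bigl|\int_X h\overline{g_t}\,d\mu\Bigr|^2d\nu(t)=\int_X|h|^2\,d\mu\in[0,\infty].
\]
Such a set is evidently determining.
\end{assume}

For $\A=\{\varphi_i\}_{i\in I}$ in $L^2(X;\H)$, let $E(\A)=\{M_{g_t}\varphi_i\}_{t\in Y,\,i\in I}$. Since $\langle\psi,M_{g_t}\varphi_i\rangle=\int_X[\psi,\varphi_i]\overline{g_t}\,d\mu$, we have
\begin{equation}\label{eq:pars}
\sum_{i\in I}\int_Y|\langle\psi,M_{g_t}\varphi_i\rangle|^2\,d\nu(t)=\int_X\sum_{i\in I}|[\psi,\varphi_i]|^2\,d\mu .
\end{equation}

\begin{defn}
The system $E(\A)$ is \emph{Bessel} if \eqref{eq:pars} is at most a constant times $\|\psi\|^2$. It is a \emph{frame} (resp.\ \emph{Parseval frame}) for its closed span if, on that span, \eqref{eq:pars} is comparable (resp.\ equal) to $\|\psi\|^2$. Two systems are \emph{unitarily equivalent} if a unitary between their closed spans matches them index by index. A positive MI operator $\Gr=\int_X^\oplus\Gr(x)\,d\mu(x)$ on $L^2(X;\ell^2(I))$ is \emph{integrable} if each function $\langle\Gr(\cdot)\delta_i,\delta_i\rangle$ is integrable. It is \emph{locally invertible} if its spectrum lies in $\{0\}\cup[\varepsilon,\infty)$ for some $\varepsilon>0$.
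\end{defn}

\begin{theorem}[{\cite[Section~6]{BI}}]\label{thm:class}
The formula
\begin{equation}\label{eq:gram}
\langle\Gr(x)\delta_k,\delta_i\rangle=\langle\varphi_k(x),\varphi_i(x)\rangle\qquad\text{a.e.}
\end{equation}
gives a bijection from unitary equivalence classes of Bessel systems $E(\A)$ in $L^2(X;\H)$ onto the positive integrable MI operators $\Gr$ on $L^2(X;\ell^2(I))$ with $\rank\Gr(x)\le\dim\H$ a.e. The system is a frame (resp.\ Parseval frame) for its closed span exactly when $\Gr$ is locally invertible (resp.\ a projection).
\end{theorem}

\begin{proof}
By \eqref{eq:pars}, $E(\A)$ is Bessel exactly when $C\psi=\{[\psi,\varphi_i]\}_{i\in I}$ defines a bounded operator $L^2(X;\H)\to L^2(X;\ell^2(I))$. Then $C$ is MI and has fibers $C(x)$ by Theorem~\ref{thm:main}. Applying $C$ to the functions $wu_j$ shows that $C(x)^*\delta_i=\varphi_i(x)$ a.e. So $\Gr=CC^*$, whose fibers are $C(x)C(x)^*$, is positive, satisfies \eqref{eq:gram}, is integrable, and obeys the rank bound. The closed span of $E(\A)$ is $(\ker C)^\perp$. The system is therefore a frame (resp.\ Parseval frame) for this span exactly when $C$ is bounded below (resp.\ isometric) on $(\ker C)^\perp$. These are the stated conditions on $CC^*$.

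Two systems $E(\A)$ and $E(\A')$ are unitarily equivalent exactly when their inner products agree. This means that each $h=[\varphi_k,\varphi_i]-[\varphi_k',\varphi_i']$ satisfies $\int_X hg_s\overline{g_t}\,d\mu=0$ for all $s,t\in Y$. By the determining property this forces $hg_s=0$ for each $s$, and then $h=0$. The converse is trivial, so the map is well defined and injective.

For surjectivity, let $\Gr$ be given. Its square root is MI, and by uniqueness in Theorem~\ref{thm:main} the fibers $K(x)$ of $\Gr^{1/2}$ are self-adjoint with $K(x)^2=\Gr(x)$ a.e. The vectors $K(x)\delta_i$ have Gramian $\Gr(x)$, and their closed span has dimension at most $\dim\H$. Number $I$ and the basis $\{u_j\}$ by initial segments of the positive integers. Applying the Gram--Schmidt process at each $x$ gives measurable functions $o_i$, where $o_i(x)=0$ if $K(x)\delta_i$ depends on its predecessors. The counting function $n_i(x)=\sum_{k\le i}\|o_k(x)\|^2$ is measurable, so
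\[
W(x)v=\sum_{i:\ o_i(x)\ne0}\langle v,o_i(x)\rangle\,u_{n_i(x)}
\]
is a measurable field of contractions $\ell^2(I)\to\H$, isometric on $\ran K(x)$. The functions $\varphi_i(x)=W(x)K(x)\delta_i$ satisfy \eqref{eq:gram}, and belong to $L^2(X;\H)$ because $\Gr$ is integrable. Finally,
\[
\sum_{i\in I}|\langle u,\varphi_i(x)\rangle|^2=\|K(x)W(x)^*u\|^2\le\|\Gr\|\,\|u\|^2\qquad(u\in\H)
\]
for a.e.\ $x$, so $E(\A)$ is Bessel by \eqref{eq:pars}.
\end{proof}

Now let $G$ be a second countable LCA group. A \emph{$G$-system} is a family $\{\pi(t)v_i\}_{t\in G,\,i\in I}$, where $\pi$ is a continuous unitary representation of $G$. The Bessel and frame properties are defined as above, using Haar measure on $G$. The reduction to multiplications in the next proof is that of \cite[Section~2]{BI}, where it is traced to Rieffel and Weber.

\begin{cor}[{\cite[Section~7]{BI}}]
Unitary equivalence classes of Bessel $G$-systems indexed by $I$ correspond bijectively to positive integrable MI operators on $L^2(\hat G;\ell^2(I))$. Frames for their closed spans correspond to locally invertible operators, and Parseval frames to projections.
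\end{cor}

\begin{proof}
With Haar measures normalized by Plancherel's theorem, the functions $g_t(\alpha)=\overline{\alpha(t)}$, $t\in G$, form a Parseval determining set on $X=\hat G$ \cite[Lemma~5.2]{I}. Take $\H=\ell^2(I)$ in Theorem~\ref{thm:class}, so that the rank condition is vacuous. Every $E(\A)$ is a $G$-system, so it remains to show that every Bessel $G$-system is equivalent to some $E(\A)$.

On the closed span of $\{\pi(t)v_i\}$, the map $v\mapsto\{\langle v,\pi(\cdot)v_i\rangle\}_{i\in I}$ into $L^2(G;\ell^2(I))$ is bounded. It is injective because the coefficients are continuous, and it intertwines $\pi$ with translation. The isometry in its polar decomposition therefore intertwines them as well. The Fourier transform then turns translation by $t$ into $M_{g_t}$.
\end{proof}

\end{document}
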